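\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rmin}{r_{\min}}
\newcommand{\rmax}{r_{\max}}
\newcommand{\ek}{\varepsilon_k}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}

\begin{document}
\title{A short proof of the computability of the packing measure of totally disconnected self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the algorithm of Llorente and Mor\'an converges to the packing measure of any self-similar set with the strong separation condition. One induction compares the output of the algorithm with an arbitrary small ball, so no information about optimal balls is needed. The proof starts from the definition of packing measure and uses Vitali's covering theorem. It also gives a geometric error bound for the algorithm in its original form.
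\end{abstract}

\section{Introduction and definitions}

This paper concerns the computation of the packing measure of a self-similar set, that is, a non-empty compact set $E\subset\mathbb{R}^n$ with $E=\bigcup_{i=1}^N f_i(E)$, where $N\ge2$ and the $f_i$ are similitudes of ratios $r_i\in(0,1)$. We always assume the \emph{strong separation condition} (SSC),
\[
c:=\min_{i\ne j}\operatorname{dist}(f_i(E),f_j(E))>0,
\]
and we scale $E$ to have diameter $1$. Let $s$ solve $\sum r_i^s=1$, and let $\mu$ be the \emph{natural probability measure} on $E$ (see \cite{H}), which satisfies
\begin{equation}\label{inv}
\mu=\sum_{i=1}^N r_i^s\,\mu\circ f_i^{-1}.
\end{equation}
Writing $B(x,d)$ for the open ball, we consider the \emph{inverse density}
\[
h(x,d):=\frac{(2d)^s}{\mu(B(x,d))},\qquad x\in E,\ d>0.
\]
The packing measure $P^s(E)$ is known to be the supremum of $h$ over a suitable class of balls. Formulas of this kind are due to Feng \cite{F} on the line, and to Mor\'an \cite{Mo}, Olsen \cite{O}, Qiu \cite{Q} and Tricot (see \cite[Section 2]{LM}) in $\mathbb{R}^n$. The version we need is that of Llorente and Mor\'an \cite[Theorem 1]{LM}. Here $\rmin$ and $\rmax$ are the least and the greatest of the $r_i$.

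\begin{theorem}\label{density}
For every $a\in(0,c/\rmin]$,
\begin{align}
P^s(E)&=\sup\{h(x,d):x\in E,\ 0<d\le a\}\label{all}\\
&=\sup\{h(x,d):x\in E,\ a\rmin\le d\le a\}.\label{window}
\end{align}
\end{theorem}

The algorithm of \cite{LM} is a discrete version of (\ref{window}). It fixes an estimate $\tilde c\in(0,c]$ of $c$, replaces $E$ and $\mu$ by a finite set $A_k$ and a measure $\mu_k$ on it (see Section~\ref{description}), and returns
\begin{equation}\label{mk}
\tilde m_k:=\max\Big\{\frac{(2d)^s}{\mu_k(B(x,d))}:\ x,y\in A_k,\ \ d=|x-y|\in\Big[\tilde c,\frac{\tilde c}{\rmin}\Big]\Big\}.
\end{equation}
The main theorem of \cite{LM} is the following statement without the estimate (\ref{rate}).

\begin{theorem}\label{conv}
The sequence $\tilde m_k$ converges to $P^s(E)$. More precisely, as soon as $4\rmax^k<\tilde c\,\rmin$,
\begin{equation}\label{rate}
\Big(1-\frac{4\rmax^k}{\tilde c\,\rmin}\Big)^{s}P^s(E)\le\tilde m_k\le\Big(1-\frac{\rmax^k}{\tilde c}\Big)^{-s}P^s(E).
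\end{equation}
Moreover, $\tilde m_k\le P^s(E)$ for every $k$ at which a maximizing pair $(x,d)$ in (\ref{mk}) satisfies $\mu_k(B(x,d))=\mu(\overline B(x,d))$.
\end{theorem}

The difficulty lies in the lower bound. The algorithm only sees radii which are distances in $A_k$ and lie in a fixed interval, and discretizing a ball may push its radius out of that interval. The proof in \cite{LM} uses Mattila's theorem that spheres are $\mu$-null \cite{Ma1} to obtain an optimal ball, and shows that this ball can be chosen with a point of $E$ on its boundary. It then applies an approximation theorem for discrete densities, with a separate subsequence argument for the radius $\tilde c$.

The closest earlier work is the shorter proof of Llorente, Mera and Mor\'an \cite{LMM}, who first obtained an error of order $\rmax^k$. They modify the algorithm by widening the interval of radii by an amount depending on $k$. Their proof takes from \cite{LM} both Theorem~\ref{density} and the existence of an optimal ball whose boundary meets $E$.

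We keep the original interval and start from an arbitrary small ball. We enlarge it until it reaches a new point of $A_k$. If it is still too small for the algorithm, we magnify it by some $f_i^{-1}$ and repeat. This induction, Lemma~\ref{key}, is the new step. It removes the need for optimal balls, boundary points, null spheres, continuity of $h$ and subsequences. Each of its two moves is known separately: magnification is used in \cite{LM,Q}, while a nearest-point choice of radius and a form of the comparison (\ref{round}) below appear in \cite{LMM}.

Section~\ref{secdensity} contains a direct proof of Theorem~\ref{density}, so that no result of these papers is assumed. Section~\ref{description} recalls the algorithm and Section~\ref{secconv} proves Theorem~\ref{conv}. Section~\ref{example} treats an example.

We end with some notation. The diameter of a set $A$ is $|A|$, and $\overline B(x,d)$ is the closed ball. For a word $\bi=i_1\dots i_k$ we put $f_\bi=f_{i_1}\circ\dots\circ f_{i_k}$, $r_\bi=r_{i_1}\cdots r_{i_k}$ and $E_\bi=f_\bi(E)$. The empty word corresponds to $E$. The \emph{cylinders} $E_\bi$ of generation $k$ partition $E$, with $|E_\bi|=r_\bi$ and $\mu(E_\bi)=r_\bi^s$. The \emph{code} of $x\in E$ is the sequence $i_1i_2\dots$ such that $x\in E_{i_1\dots i_k}$ for all $k$. Under $\mu$ its letters are independent, each equal to $i$ with probability $r_i^s$. We regard $\mu$ as an outer measure on $\mathbb{R}^n$.

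\section{The packing measure under the SSC}\label{secdensity}

A \emph{$\delta$-packing} of $F\subset\mathbb{R}^n$ is a countable family of disjoint closed balls $B_j$ centered in $F$ with $|B_j|\le\delta$. Let $P^s_\delta(F)$ be the supremum of $\sum|B_j|^s$ over these families. Then
\[
P_0^s(F):=\lim_{\delta\to0}P^s_\delta(F),\qquad
P^s(E):=\inf\Big\{\sum_{l=1}^\infty P_0^s(F_l):E\subset\bigcup_{l=1}^\infty F_l\Big\}.
\]
We use Vitali's covering theorem for Radon measures \cite[Theorem 2.8]{Ma2}: \emph{if every point of a set $F\subset\mathbb{R}^n$ is the center of arbitrarily small members of a family of closed balls, then a countable disjoint subfamily covers $\mu$-almost all of $F$.}

We also need a scaling rule. For $x\in E$ and $d>0$,
\begin{equation}\label{scale}
\mu(B(f_i(x),r_id))\ge r_i^s\,\mu(B(x,d)),\quad\text{with equality if } r_id\le c.
\end{equation}
Indeed, the right-hand side is the $i$th term of (\ref{inv}). If $r_id\le c$ the other terms vanish, since the ball misses $E_j$ for $j\ne i$. In that case $h(f_i(x),r_id)=h(x,d)$.

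The following proof combines two standard ideas: typical codes contain every word, and Vitali's theorem turns density bounds into packings (compare \cite[Theorem 6.11]{Ma2}).

\begin{proof}[Proof of Theorem~\ref{density}]
Let $S$ be the supremum in (\ref{all}). If $x\in E_i$ and $d<a\rmin\le c$, then $h(x,d)=h(f_i^{-1}(x),d/r_i)$ and $d/r_i<a$. Finitely many such steps bring the radius into $[a\rmin,a]$, so the two suprema agree. Every $a$-packing of $E$ satisfies $\sum|B_j|^s\le S\sum\mu(B_j)\le S$, whence $P^s(E)\le S$.

It remains to show that $h(x,d)\le P^s(E)$ for $x\in E$ and $d\le c/\rmin$. After applying (\ref{scale}) with $r_i=\rmin$, we may assume $d\le c$. Fix $t\in(0,d)$, put $\lambda=(2t)^s/\mu(B(x,d))$, and choose a cylinder $E_\bj\ni x$ of diameter less than $d-t$. For any word $\bi$ and any $z\in E_{\bi\bj}$, the ball $D=\overline B(z,r_\bi t)$ lies in $B(f_\bi(x),r_\bi d)$. By (\ref{scale}) the latter has measure $r_\bi^s\mu(B(x,d))$, so
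\begin{equation}\label{good}
|D|^s\ge\lambda\,\mu(D).
\end{equation}
By independence, the word $\bj$ occurs infinitely often in the code of $\mu$-almost every point. Thus almost every point is the center of arbitrarily small closed balls satisfying (\ref{good}). Given any set $F$ and $\delta>0$, Vitali's theorem yields a $\delta$-packing of $F$ by such balls which covers almost all of $F$. Hence $P_0^s(F)\ge\lambda\mu(F)$. Summing over any countable cover of $E$ gives $P^s(E)\ge\lambda$, and we let $t\uparrow d$.
\end{proof}

\begin{remark}
In \cite{LM}, Theorem~\ref{density} is stated with closed balls and with maxima. We shall not use that form, but it follows once spheres are known to be $\mu$-null \cite{Ma1}, because $h$ is then continuous. The familiar minimal-dimension argument for stationary measures gives this quickly. Suppose that $\Sigma$ is a round sphere of least dimension with $\mu(\Sigma)>0$. As $\mu$ has no atoms, distinct spheres of that dimension meet in null sets, so only finitely many have mass at least $\mu(\Sigma)$. But by (\ref{inv}) one of the larger spheres $f_i^{-1}(\Sigma)$ has such mass, and iterating produces infinitely many.
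\end{remark}

\section{Description of the algorithm}\label{description}

Let $A_1$ consist of the fixed points of $f_1,\dots,f_N$, and let $A_{k+1}=\bigcup_i f_i(A_k)$. Each cylinder $E_\bi$ of generation $k$ contains exactly one point of $A_k$, and $\mu_k$ gives that point the mass $r_\bi^s$. At step $k$ the algorithm evaluates the finite maximum (\ref{mk}). We set $\tilde m_k=0$ if no pair $x,y$ is admissible.

Two properties of this construction will be needed. First,
\begin{equation}\label{back}
f_i^{-1}(A_k\cap E_i)\subset A_k.
\end{equation}
For $k=1$ the left-hand side consists of the fixed point of $f_i$. For $k\ge2$ it is $A_{k-1}$, and the sets $A_k$ increase because $A_1\subset A_2$.

Second, let $T_k:E\to A_k$ collapse each cylinder of generation $k$ to its point of $A_k$. Then $\mu_k=\mu\circ T_k^{-1}$, and $T_k$ moves points by at most $\ek:=\rmax^k$. Therefore
\begin{equation}\label{round}
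\mu(B(x,d-\ek))\le\mu_k(B(x,d))\le\mu(B(x,d+\ek)),
\end{equation}
where a ball of non-positive radius is empty.

\begin{remark}
Any $\tilde c\in(0,c]$ is allowed. When $c$ is unknown, \cite{LM} takes, for one large $l$, the least distance between points of $A_l$ in different sets $E_i$ and subtracts $2\varepsilon_l$. Applying $T_l$ to a pair of points realizing $c$ shows that the result is at most $c$.
\end{remark}

\section{Convergence of the algorithm}\label{secconv}

The next lemma shows that $\tilde m_k$ also controls balls which the algorithm does not examine.

\begin{lemma}\label{key}
If $x,y\in A_k$ and $0<d\le|x-y|\le\tilde c/\rmin$, then
\[
(2d)^s\le\tilde m_k\,\mu(B(x,d+\ek)).
\]
\end{lemma}

\begin{proof}
We use induction on the least integer $j\ge0$ with $d\ge\tilde c\,\rmax^j$. Replace $y$ by a point of $A_k\setminus B(x,d)$ nearest to $x$, and put $t=|x-y|$. Then $d\le t\le\tilde c/\rmin$ and $\mu_k(B(x,t))=\mu_k(B(x,d))$.

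If $t\ge\tilde c$, as is always the case when $j=0$, the pair $x,y$ is admissible in (\ref{mk}). By (\ref{round}),
\[
(2d)^s\le(2t)^s\le\tilde m_k\,\mu_k(B(x,d))\le\tilde m_k\,\mu(B(x,d+\ek)).
\]

If $t<\tilde c\le c$, then $x$ and $y$ lie in the same $E_i$. By (\ref{back}), $f_i^{-1}(x)$ and $f_i^{-1}(y)$ belong to $A_k$, and their distance $t/r_i$ lies between $d/r_i$ and $\tilde c/\rmin$. Since $d/r_i\ge\tilde c\,\rmax^{j-1}$, the induction hypothesis applies to them with radius $d/r_i$. Together with (\ref{scale}) it gives
\[
(2d)^s\le\tilde m_k\,r_i^s\,\mu\big(B(f_i^{-1}(x),d/r_i+\ek)\big)\le\tilde m_k\,\mu(B(x,d+r_i\ek)),
\]
which suffices because $r_i<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
Suppose that $4\ek<\tilde c\,\rmin$. For $x\in E$ and $\tilde c\le d\le\tilde c/\rmin$, (\ref{round}) and (\ref{all}) give
\begin{equation}\label{upper}
\frac{(2d)^s}{\mu_k(B(x,d))}\le\Big(\frac{d}{d-\ek}\Big)^s h(x,d-\ek)\le\Big(1-\frac{\ek}{\tilde c}\Big)^{-s}P^s(E).
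\end{equation}
This is the upper bound in (\ref{rate}).

For the lower bound, let $x\in E$ and $\tilde c\,\rmin/2\le d\le\tilde c/2$. Let $C$ be the smallest cylinder containing $x$ with $|C|\ge\tilde c$. Then $|C|<\tilde c/\rmin$, and some $y\in C$ has $|x-y|\ge\tilde c/2\ge d$. Since $|C|>\ek$, the generation of $C$ is less than $k$, so $T_k(C)\subset C$. Hence
\[
0<d-2\ek\le|T_k(x)-T_k(y)|\le\tilde c/\rmin,
\]
and Lemma~\ref{key} yields
\[
\big(2(d-2\ek)\big)^s\le\tilde m_k\,\mu(B(T_k(x),d-\ek))\le\tilde m_k\,\mu(B(x,d)).
\]
It follows that
\[
\tilde m_k\ge\Big(1-\frac{2\ek}{d}\Big)^s h(x,d)\ge\Big(1-\frac{4\ek}{\tilde c\,\rmin}\Big)^s h(x,d).
\]
Taking the supremum and using (\ref{window}) with $a=\tilde c/2$ completes the proof of (\ref{rate}). In particular, $P^s(E)$ is finite and $\tilde m_k\to P^s(E)$.

Finally, let $k$ be arbitrary. If a maximizing pair satisfies $\mu_k(B(x,d))=\mu(\overline B(x,d))$, then $\mu_k(B(x,d))\ge\mu(B(x,d))$, and so $\tilde m_k\le h(x,d)\le P^s(E)$ by (\ref{all}).
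\end{proof}

\begin{remark}
Inequality (\ref{upper}) holds for every center in $E$ and every radius in $[\tilde c,\tilde c/\rmin]$. Theorem~\ref{conv} therefore remains true if any further balls of this kind are admitted in (\ref{mk}). This covers the second description of $\tilde m_k$ in \cite{LM}, where any center in $A_k$ may be paired with any admissible distance. The variant of \cite{LMM} uses the interval $[b_k,c/\rmin]$ with $b_k=c-2\ek-2\varepsilon_{k+1}$. Its convergence follows too: for large $k$, the lower bound holds with $\tilde c=c$ and the upper bound with $b_k$ in place of $\tilde c$.
\end{remark}

\section{An example}\label{example}

Optimal balls need not be known to exist for the exact formula of \cite[Theorem 2]{LM} either. We condense the argument given there. Let $p_1,p_2,p_3$ be the vertices of an equilateral triangle of side $1$, and let $E$ be the Sierpinski gasket generated by $f_i(x)=rx+(1-r)p_i$, where $0<r\le1/3$. The formula is
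\[
P^s(E)=\Big(2\,\frac{1-r}{r}\Big)^s.
\]
The right-hand side equals $h(p_1,1-r)$. Since $c=1-2r\ge r$, we may take $a=1$ in (\ref{window}). By symmetry it suffices to prove $h(x,d)\le h(p_1,1-r)$ for $x\in E_1$ and $r\le d\le1$.

The ball $B(x,d)$ contains all but at most two points of $E_1$, so its measure is at least $r^s$. This settles the case $d\le1-r$. Let $d=1-r+t$ with $0<t\le r$. For $j=2,3$, the three vertices $f_1(p_i)$, and hence also $x$, lie within distance $1-r$ of $f_j(p_1)$. Thus $B(x,d)$ contains $B(f_j(p_1),t)$, and with it a cylinder inside $E_j$ of diameter in $[rt,t)$. As $s\le1$,
\[
\mu(B(x,d))\ge r^s(1+2t^s)\ge r^s\Big(1+\frac{t}{1-r}\Big)^s=\Big(\frac{rd}{1-r}\Big)^s,
\]
which is the required inequality.

\end{document}
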